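\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pac}{\mathcal{P}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\diam}{\operatorname{diam}}

\title[Infinite ideal polyhedra: a short proof]{Infinite ideal polyhedra: a short proof of existence, uniformization and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivin described the finite ideal polyhedra of hyperbolic 3-space by their dihedral angles. Ge, Yu and Zhou extended this description to infinite ideal polyhedra (IIP) by proving existence, uniformization and rigidity theorems for embedded ideal circle patterns (ICPs). We give a short proof of all these theorems. It rests on a Ring Lemma proved by following a single walk, a length--area inequality, and a discrete Schwarz lemma. The proof also gives more. If the angles stay away from $\pi$, then Rivin's conditions alone yield a pattern filling the plane or the disk, and vertex extremal length decides which. Neither bounded degree nor a uniform version of Rivin's inequality is needed for this.

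\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 52B10, 51M10, 05C81.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\setcounter{thm}{-1}

Which convex polyhedra can be inscribed in a sphere? This question of Steiner is a question about ideal polyhedra in $\HH^3$, and Rivin \cite{Ri} answered it by determining their dihedral angles. For a function $\Theta$ on the edges of a graph, write $\theta=\pi-\Theta$ and $\theta(\gamma)=\sum_{e\in\gamma}\theta(e)$. A \emph{cycle} is a simple closed edge path.

\begin{thm}[Rivin]
Let $\cD=(V,E,F)$ be a polytopal decomposition of $\mathbb S^2$ and let $\Theta\in(0,\pi)^E$. An ideal polyhedron dual to $\cD$ with dihedral angles $\Theta$ exists exactly when
\begin{enumerate}
\item[$(C_1)$] $\theta(\gamma)=2\pi$ for every cycle $\gamma$ that bounds a face;
\item[$(C_2)$] $\theta(\gamma)>2\pi$ for every other cycle $\gamma$.
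\end{enumerate}
Any two such polyhedra are isometric.
\end{thm}

Rivin asked for a version of this theorem for infinite ideal polyhedra (\textbf{IIP}). Ge, Yu and Zhou \cite{GYZ} found one by studying the ideal circle patterns (\textbf{ICPs}) that the face planes cut out on the sphere at infinity. The six theorems below contain their Theorems 1.1, 1.2, 1.4, 1.7, 1.8 and 1.9, and our aim is to prove them simply.

From now on $\cD=(V,E,F)$ is an infinite disk cellular decomposition and, as in \cite{GYZ}, $\Theta\in(0,\pi)^E$ always satisfies $(C_1)$. Definitions are given in Section \ref{sec:pre}. Two more conditions will occur:
\begin{enumerate}
\item[$(C_0)$] $\sup_{e\in E}\Theta(e)<\pi$;
\item[$(C_2^+)$] $\inf_\gamma\theta(\gamma)>2\pi$, where $\gamma$ runs over the cycles that bound no face.
\end{enumerate}

\begin{thm}[Existence of ICPs]\label{thm:ICP}
Under $(C_0)$ and $(C_2)$, the pair $(\cD,\Theta)$ has an embedded ICP. It can be chosen locally finite in $\C$ or in the unit disk $\DD$.
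\end{thm}

\begin{thm}[Existence of IIP]\label{thm:IIP}
Under $(C_0)$ and $(C_2)$, some IIP realizes $(\cD,\Theta)$.
\end{thm}

The pair $(\cD,\Theta)$ is \textbf{ICP-parabolic} (\textbf{ICP-hyperbolic} resp.) if it has an embedded ICP that is locally finite in $\C$ (in $\DD$ resp.). An IIP is a \textbf{PIIP} if its vertices have just one accumulation point. It is a \textbf{HIIP} if the accumulation points form a circle and all vertices lie on one side of it.

\begin{thm}[Uniformization of ICPs and IIP]\label{thm:unif}
Under $(C_0)$ and $(C_2)$, the following are equivalent.
\begin{enumerate}
\item[$(U_1)$] $\cD$ is VEL-parabolic (VEL-hyperbolic resp.).
\item[$(U_2)$] $(\cD,\Theta)$ is ICP-parabolic (ICP-hyperbolic resp.).
\item[$(U_3)$] $(\cD,\Theta)$ is realized by a PIIP (a HIIP resp.).
\end{enumerate}
If the vertex degrees are bounded, they are also equivalent to:
\begin{enumerate}
\item[$(U_4)$] Simple random walk on $\cD$ is recurrent (transient resp.).
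\end{enumerate}
\end{thm}

\begin{rem}
In \cite{GYZ} the whole of Theorem \ref{thm:unif} assumes bounded degree and $(C_2^+)$. The example given there to show sharpness violates $(C_0)$ as well as $(C_2^+)$, so it does not conflict with our statement.
\end{rem}

\begin{thm}[Rigidity of parabolic ICPs]\label{thm:par}
Assume bounded vertex degree, $(C_0)$ and $(C_2^+)$. If $\Pac$ and $\Pac^*$ are embedded ICPs of $(\cD,\Theta)$ and $\Pac$ is locally finite in $\C$, then a similarity takes $\Pac$ to $\Pac^*$.
\end{thm}

\begin{thm}[Rigidity of hyperbolic ICPs]\label{thm:hyp}
Two embedded ICPs of $(\cD,\Theta)$ that are locally finite in $\DD$ differ by a M\"obius transformation of $\DD$.
\end{thm}

\begin{thm}[Rigidity of IIP]\label{thm:rig}
Any two HIIP realizing $(\cD,\Theta)$ are isometric. The same holds for PIIP if $\cD$ has bounded vertex degree and $(C_0)$, $(C_2^+)$ hold.
\end{thm}

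The models for these theorems are the results of He--Schramm \cite{HS} on circle packings and of He \cite{He} on non-obtuse disk patterns. B\"ucking \cite{Bu} proved Theorem \ref{thm:hyp} before \cite{GYZ}. She also proved, under $(C_0)$ alone, that two patterns which both fill the plane are similar. Ge--Hua--Yu--Zhou \cite{GHYZ} approach existence through the combinatorial Ricci flow. More recently, Ge--Lu--Wang--Zhou \cite{GLWZ} obtained, under $(C_0)$ and $(C_2^+)$, a quantitative Ring Lemma for unbounded degrees and a type theorem for unimodular random decompositions. Lam \cite{Lam} studies deformations of the patterns of hyperbolic type.

Like \cite{He,GYZ}, we take a limit of finite patterns bounded by horocycles, and we deduce rigidity from a Schwarz lemma and Liouville's theorem. The savings, and the sources of the ideas, are as follows.
\begin{enumerate}[(1)]
\item One Ring Lemma replaces the three in \cite{GYZ}. We keep their observation that kites crowding at a point have total angle at most $2\pi$. The pigeonhole principle and one walk replace the Gromov--Hausdorff limits and the reduced graphs.
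\item One length--area inequality determines the type and also shows that the limit pattern fills its disk or plane. The method is that of fat sets in \cite{HS}; see also \cite{Na}. The inequality does not depend on the Ring Lemma, which is why two hypotheses disappear. We need neither the duality of extremal length nor \cite[Lemma 7.3]{He}, both of which enter the proof in \cite{GYZ}.
\item A formula of Bobenko--Springborn \cite{BS} gives the Schwarz lemma in a few lines. It also gives the finite patterns by Perron's method (compare \cite{Bo,St,LHQS}), with no use of Jacobians or invariance of domain.
\item Parabolic rigidity needs no path of patterns joining $\Pac$ to $\Pac^*$, because the logarithm of the ratio of radii is itself harmonic. For finite patterns this is noted in \cite{GYZ}. We bound the ratio using the piecewise affine map of \cite{Bu,Lam}, in the spirit of the work of Dai--Wu \cite{DW} on triangulations.
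\end{enumerate}
Apart from elementary geometry and topology, we quote only the Killing--Hopf theorem and three standard facts: the equivalence of $(U_1)$ and $(U_4)$, which \cite{GYZ} also quotes, Liouville's theorem for recurrent networks, and the distortion of modulus by quasiconformal maps. Rivin's theorem is not used.

Section \ref{sec:pre} contains the definitions and Section \ref{sec:ring} the Ring Lemma. Existence and uniformization are proved in Section \ref{sec:exist}, and rigidity in Section \ref{sec:rigid}. The Appendix constructs the finite patterns and proves the correspondence between patterns and polyhedra.

\section{Preliminary}\label{sec:pre}

\subsection{Cellular decompositions}
An \textbf{infinite disk cellular decomposition} is a locally finite cellular decomposition of an oriented open disk such that the $1$-skeleton is a simple graph, each face is bounded by a cycle, and two faces share at most one edge. All degrees are then at least $3$. We write $v\sim w$ for adjacency, and $v<f$ if $v$ is a vertex of the face $f$.

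If finitely many faces are connected through shared edges, their boundaries form a $2$-connected plane graph. Its \emph{outer cycle} encloses all these faces, and each edge of this cycle lies on exactly one of them. By filling in outer cycles we exhaust $\cD$ by finite subcomplexes $\cD_1\subset\cD_2\subset\cdots$ that are closed disks and have a fixed vertex $o$ in their interior.

Whenever $(C_0)$ holds, we fix $\epsilon\in(0,\pi)$ with $\theta\ge\epsilon$. We write $B(x,t)$ for the closed Euclidean disk with center $x$ and radius $t$.

\subsection{Ideal circle patterns}
\begin{defn}\label{def:ICP}
An \textbf{embedded ICP} of $(\cD,\Theta)$ consists of disks $D_v=B(c_v,r_v)$, $v\in V$, and points $z_f$, $f\in F$, with $z_f\in\partial D_v$ for $v<f$, such that:
\begin{enumerate}[(i)]
\item if $f$ is the face on the left of the directed edge $(v,w)$, then the triangle $\triangle_{vw}=c_vc_wz_f$ is positively oriented and has angle $\theta(vw)$ at $z_f$;
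\item these triangles have disjoint interiors.
\end{enumerate}
\end{defn}

The triangles $\triangle_{vw}$ and $\triangle_{wv}$ are mirror images and form the \emph{kite} of $vw$. The angle $\varphi_{vw}$ of $\triangle_{vw}$ at $c_v$ satisfies
\begin{equation}\label{eq:phi}
\varphi_{vw}=\arg\big(r_v+r_we^{i\Theta(vw)}\big),\qquad
\varphi_{vw}+\varphi_{wv}=\Theta(vw),\qquad
\sum_{w\sim v}\varphi_{vw}=\pi .
\end{equation}
The last equation holds because the kites at $c_v$ close up without overlapping. It says that the arcs $\partial D_v\cap D_w$, $w\sim v$, tile $\partial D_v$.

The triangles define a local homeomorphism from $\cD$ to $\C$. This map is open, so (ii) makes it injective. Hence our definition agrees with that of \cite{GYZ}, except that we have fixed the orientation. The union $\Omega$ of the kites, the \textbf{carrier}, is a simply connected domain. The pattern is \textbf{locally finite} in a domain $U$ if all disks lie in $U$ and each compact subset of $U$ meets finitely many kites. Equivalently, all disks lie in $U$ and $\Omega=U$.

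The finite patterns that we need are constructed in the Appendix.

\begin{prop}\label{prop:finite}
Assume $(C_2)$. For each $n$ there is a pattern for $\cD_n$ as in Definition \ref{def:ICP}, in which an extra point $z_e$ stands for the missing face at each boundary edge $e$, with the following properties. All disks lie in $\overline\DD$, and $c_o=0$. At each boundary vertex $v$, the angle left free by the kites is filled by a sector $S_v$ of $D_v$ that touches $\partial\DD$. All triangles and sectors have disjoint interiors.
\end{prop}

By a \emph{finite pattern} we mean a rescaled copy of one of these.

\subsection{Hyperbolic radii}
For a disk $D=B(c,r)\subset\DD$ of hyperbolic radius $R$, put $\rho(D)=\tanh(R/2)$. This is its Euclidean radius after an automorphism of $\DD$ centers it at $0$. For a horodisk put $\rho(D)=1$. In both cases the distance formula, applied to the ends $|c|\pm r$ of a diameter, gives
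\begin{equation}\label{eq:rho}
\rho(D)+\rho(D)^{-1}=(1+r^2-|c|^2)/r .
\end{equation}
For an angle $\Theta\in(0,\pi)$ and $a,b\in(0,1]$ define, following \cite{BS},
\begin{equation}\label{eq:psi}
\begin{split}
\psi(a,b)&=\arg(a+be^{i\Theta})-\arg(1+abe^{i\Theta})\\
&=\arg\big(a(b+b^{-1})+e^{i\Theta}+a^2e^{-i\Theta}\big).
\end{split}
\end{equation}
We write $\psi_{vw}$ when $\Theta=\Theta(vw)$.

\begin{lem}\label{lem:psi}
\begin{enumerate}[(a)]
\item Let $D\subset\DD$ and $D'\subset\overline\DD$ be disks meeting at angle $\Theta$, with $\rho(D)=a$ and $\rho(D')=b$. Then the arc $\partial D\cap D'$ subtends the angle $2\psi(a,b)$ at the hyperbolic center of $D$.
\item $\psi(a,b)$ is nondecreasing in $b$, and $\psi(1,b)=0$.
\item $\psi(a,b)<\psi(a/\lambda,b/\lambda)$ for $\lambda>1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we may take $D=B(0,a)$ and $D'=B(c,r)$. The angle is then $2\arg(a+re^{i\Theta})$. Since $|c|^2=a^2+r^2+2ar\cos\Theta$, formula \eqref{eq:rho} gives
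\[
a(b+b^{-1})+e^{i\Theta}+a^2e^{-i\Theta}=\frac{1-a^2}{r}\,(a+re^{i\Theta}).
\]
Parts (b) and (c) follow from the second and the first line of \eqref{eq:psi}, respectively.
\end{proof}

\subsection{Ideal polyhedra}
An \textbf{IIP} is the closed convex hull $P\subset\HH^3$ of an infinite set $X\subset\widehat\C=\partial\HH^3$ of isolated points. It \textbf{realizes} $(\cD,\Theta)$ if it is dual to $\cD$ with dihedral angles $\Theta$. This means that $X=\{z_f\}_{f\in F}$, that for each $v$ the points $z_f$ with $v<f$ are, in cyclic order, the vertices of a face $P_v$, that $P_v$ and $P_w$ meet at the angle $\Theta(vw)$ when $v\sim w$, and that the rest of $\partial P$ lies in the convex hull of the accumulation points of $X$. The next statement is also proved in the Appendix.

\begin{prop}\label{prop:poly}
\begin{enumerate}[(a)]
\item Assume $(C_0)$. If an embedded ICP is locally finite in $\C$ (in $\DD$ resp.), then its points $z_f$ span a PIIP (a HIIP resp.) realizing $(\cD,\Theta)$.
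\item After an isometry, the vertices of a PIIP or HIIP realizing $(\cD,\Theta)$ are the points $z_f$ of an embedded ICP. For a PIIP this pattern is locally finite in $\C$. For a HIIP its disks lie in $\DD$ and the $z_f$ do not accumulate in $\DD$.
\end{enumerate}
\end{prop}

\section{A Ring Lemma for ICPs}\label{sec:ring}

The following is the analogue of the Ring Lemma of Rodin and Sullivan \cite{RS}. Assume $(C_0)$ and $(C_2)$, and put $N=\lceil3\pi/\epsilon\rceil$. Fix a vertex $v$, and let $H$ be the subgraph induced by the vertices at combinatorial distance at most $N$ from $v$. Let $d$ bound their degrees in $\cD$. As $H$ is finite, there is $\eta\in(0,\epsilon]$ such that $\Theta\ge\eta$ on $H$ and $\theta(\gamma)\ge2\pi+\eta$ for every cycle $\gamma$ of $H$ that bounds no face of $\cD$.

\begin{lem}[Ring Lemma]\label{lem:ring}
There is $C=C(\epsilon,\eta,d)$ such that $r_v\le Cr_w$ for all $w\sim v$. This holds in every embedded ICP of $(\cD,\Theta)$, and in every finite pattern in which all vertices of $H$ are interior.
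\end{lem}

\begin{proof}
Choose $\Lambda>1$ so large that, with $L=\Lambda\sin(\eta/2)$,
\[
Nd\arcsin(1/\Lambda)<\epsilon,\qquad 2\pi(1+2Nd/L)^2<2\pi+\eta .
\]
The graph $H$ has at most $k=d^{N+1}$ vertices. Put $C=\Lambda^k$ and suppose that $r_v>Cr_w$. One of the $k$ intervals $(\Lambda^jr_w,\Lambda^{j+1}r_w)$, $0\le j<k$, contains no radius of a vertex of $H$. Rescale so that this interval is $(1,\Lambda)$. Now each vertex of $H$ is \emph{small} ($r\le1$) or \emph{large} ($r\ge\Lambda$), with $w$ small and $v$ large.

If $x$ is large and $y\sim x$ is small, then $\varphi_{xy}\le\arcsin(1/\Lambda)$. So each large $x$ at distance less than $N$ from $v$ satisfies
\begin{equation}\label{eq:large}
\sum_{y\sim x,\ y\text{ large}}\varphi_{xy}>\pi-\epsilon/N .
\end{equation}
Every term is less than $\pi-\epsilon$. Hence $x$ has at least two large neighbors.

\emph{The walk.} Put $x_{-1}=w$ and $x_0=v$. For $0\le i<N$, let $x_{i+1}$ be the first large neighbor of $x_i$ after $x_{i-1}$ in clockwise order. This walk never backtracks. For $i\ge1$, let $f_i$ be the face on the left of $e_i=(x_{i-1},x_i)$. In turning about $x_i$ from $f_i$ to $f_{i+1}$ we cross only edges $x_iy$ with $y$ small, and the points $z_f$ of the two faces at such an edge both lie on $\partial D_y$. Thus $|z_{f_i}-z_{f_{i+1}}|\le2d$.

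The triangle on the left of $e_i$ has both legs at least $\Lambda$, so it contains a circular sector with apex $z_{f_i}$, angle $\theta(e_i)$ and radius $L$. If the directed edges $e_1,\dots,e_n$ are distinct, these sectors have disjoint interiors and lie in $B(z_{f_1},L+2Nd)$. Comparing areas gives
\begin{equation}\label{eq:walk}
\sum_{i=1}^n\theta(e_i)\le2\pi(1+2Nd/L)^2<2\pi+\eta .
\end{equation}
Since $N\epsilon\ge3\pi$, some directed edge occurs twice among $e_1,\dots,e_N$. Each $e_{i+1}$ determines $e_i$, so the first repetition is $e_{n+1}=e_1$ for some $n<N$.

\emph{The contradiction.} The closed walk $e_1,\dots,e_n$ does not backtrack, so it contains a cycle. This cycle contributes at least $2\pi$ to \eqref{eq:walk}, and any further edge would contribute at least $\eta$. Hence the walk is a cycle, and by the choice of $\eta$ it bounds a face. The turn from $e_n$ to $e_1$ crosses the edge $vw$, so this face is not on the left of the walk. It is therefore on the right, and the only large neighbors of each $x_i$ are its two neighbors on the cycle. Summing \eqref{eq:large} over the cycle gives $\sum_i\Theta(e_i)>n\pi-\epsilon$. By $(C_1)$, however, this sum equals $(n-2)\pi$.
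\end{proof}

\begin{rem}\label{rem:uniform}
Under bounded degree and $(C_2^+)$, one constant $C$ serves for all $v$. Indeed, suppose that $\theta(\gamma)\ge2\pi+2\eta$ for all cycles $\gamma$ that bound no face, where $0<\eta\le\epsilon$. The outer cycle $\gamma$ of the two faces at an edge $e$ has $\theta(\gamma)\le4\pi-2\theta(e)=2\pi+2\Theta(e)$. So $\Theta\ge\eta$ everywhere.
\end{rem}

\section{Existence and uniformization of infinite ICPs}\label{sec:exist}

Throughout this section we assume $(C_0)$ and $(C_2)$.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:ICP}]
Let $\Pac_n$ be the pattern of Proposition \ref{prop:finite}, scaled so that $D_o=B(0,1)$. The unit circle becomes a circle $|z|=R_n$. Apply Lemma \ref{lem:ring} in both directions along a path from $o$ to $v$. It shows that $r_v$, $1/r_v$ and $c_v$ stay bounded as $n\to\infty$. Pass to a subsequence along which all $c_v$, $r_v$, $z_f$ converge and $R_n\to R\in[1,\infty]$. The limit triangles are nondegenerate, and they inherit (i) and (ii) of Definition \ref{def:ICP}. They form an embedded ICP $\Pac_\infty$.
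\end{proof}

The second assertion is Proposition \ref{prop:fill} below.

\subsection{Vertex extremal length}
For $m\colon V\to[0,\infty)$ and $A\subset V$, write $m(A)=\sum_{v\in A}m(v)$, $\|m\|_A^2=\sum_{v\in A}m(v)^2$ and $\|m\|=\|m\|_V$. Call $m$ \emph{admissible} if $m(\gamma)\ge1$ for every infinite simple path $\gamma$ starting at $o$. The decomposition $\cD$ is \textbf{VEL-parabolic} if there are admissible $m$ of arbitrarily small norm, and \textbf{VEL-hyperbolic} otherwise. The choice of $o$ is immaterial. A connected graph of bounded degree is VEL-parabolic if and only if it is recurrent \cite{HS}. This is the equivalence of $(U_1)$ and $(U_4)$.

\subsection{The cells of an embedded ICP}
Consider an embedded ICP or a finite pattern. Cut each triangle $c_vc_wz_f$ along the bisector of its angle at $z_f$. The \textbf{cell} $T_v$ is the union of the pieces that contain $c_v$, together with $S_v$ if $v$ is a boundary vertex. The cells are compact and have disjoint interiors, and the cells of adjacent vertices meet.

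The bisector divides $c_vc_w$ in the ratio $r_v:r_w$, so $T_v\subset D_v$. Its line is at distance $r_v\sin(\theta(vw)/2)\ge\kappa r_v$ from $c_v$, where $\kappa=\sin(\epsilon/2)$. Thus every point of the \emph{core} $\{|z-c_v|<\kappa r_v\}$ lies on the inner side of each segment and arc of $\partial T_v$. Consequently $T_v$ is star-shaped about every point of its core.

For a disk $B$ put $\ell_B(v)=\diam(T_v\cap B)$, with $\diam\emptyset=0$. Let $V(x,t)$ be the set of vertices whose cells meet the circle $|z-x|=t$, and let $V(x,a,b)=\bigcup_{a\le t\le b}V(x,t)$. Put $K=6/\kappa$.

\begin{lem}[Length--area]\label{lem:LA}
Let $0<a<b$ and $B=B(x,b)$.
\begin{enumerate}[(a)]
\item $\|\ell_B\|\le Kb$.
\item $\int_a^bm(V(x,t))\,dt\le Kb\,\|m\|_{V(x,a,b)}$ for every $m\ge0$.
\item If the cells of a path $\gamma$ meet both $B(x,a)$ and $\{|z-x|\ge b\}$, then $\ell_B(\gamma\cap V(x,a,b))\ge b-a$.
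\item In an embedded ICP of $(\cD,\Theta)$ with $x\notin\Omega$, every vertex of $V(x,t)$ starts an infinite simple path contained in $V(x,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z\in T_v\cap B$ and $s_v=\min(r_v,b)$. The homothety with center $z$ and ratio $s_v/r_v$ maps the core to a disk of radius $\kappa s_v$ inside $T_v\cap B(x,3b)$. These disks are disjoint, so $\kappa^2\sum s_v^2\le9b^2$, the sum being over the cells that meet $B$. Finally, $\ell_B(v)\le2s_v$.

(b), (c) The set of $t\in[a,b]$ with $v\in V(x,t)$ has measure at most $\ell_B(v)$. Now (b) follows from (a) and the Cauchy--Schwarz inequality. In (c) the union of the cells of $\gamma$ is connected, so these sets, for $v\in\gamma$, cover $[a,b]$.

(d) As $\Omega$ is simply connected, it does not contain the circle $|z-x|=t$. So each component of the intersection of this circle with $\Omega$ is an arc ending on $\partial\Omega$, and it meets infinitely many cells. Their vertices span a connected subgraph, because the cells are locally finite in $\Omega$ and those containing a given point correspond to a vertex, an edge or a face boundary. K\"onig's lemma gives the path.
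\end{proof}

\subsection{Proof of the uniformization theorem}

\begin{prop}\label{prop:type}
An embedded ICP of $(\cD,\Theta)$ has carrier $\C$ if and only if $\cD$ is VEL-parabolic.
\end{prop}

\begin{proof}
Suppose that $x\notin\Omega$. Choose $0<a<b$ with $o\in V(x,t)$ for all $t\in[a,b]$. By parts (d) and (b) of Lemma \ref{lem:LA}, every admissible $m$ satisfies $b-a\le Kb\|m\|$. So $\cD$ is VEL-hyperbolic.

Suppose that $\Omega=\C$. Each disk meets finitely many cells, so there are $0<a_1<a_2<\cdots$ for which the sets $V_j=V(c_o,a_j,2a_j)$ are disjoint. Let $m_j$ equal $\ell_{B(c_o,2a_j)}/a_j$ on $V_j$ and $0$ elsewhere. By parts (c) and (a), $m_j$ is admissible and $\|m_j\|\le2K$. The average of $m_1,\dots,m_k$ is admissible and has norm at most $2K/\sqrt k$.
\end{proof}

\begin{prop}\label{prop:fill}
The pattern $\Pac_\infty$ is locally finite in $U=\{|z|<R\}$.
\end{prop}

\begin{proof}
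The disks lie in $\overline U$, so the open set $\Omega$ lies in $U$. Each point of $\partial D_v$ is either some $z_f\in\Omega$ or interior to a neighboring disk. Hence the disks lie in $U$.

Suppose that $\Omega\ne U$. Let $x$ be a point of $\C\setminus\Omega$ nearest to $0$, and fix $b$ with $|x|<b<R$. The sets $V(x,\cdot)$ below refer to $\Pac_\infty$. For each $a>0$, Lemma \ref{lem:LA}(a) shows that only finitely many cells meet both $B(x,a/2)$ and $\{|z-x|\ge a\}$. These cells are compact and miss $x$. We can therefore choose $|x|/2=a_1>a_2>\cdots>0$ so that the sets $V_j=V(x,a_j,2a_j)$ are disjoint.

Fix $k$. Let $A$ be the finite set of vertices whose cells meet the compact disk $B(0,|x|-a_k)\subset\Omega$. Take $n$ so large that $R_n>b$, the vertices of $A$ are interior to $\cD_n$, and their cells in $\Pac_n$ meet $B(0,|x|)$. Let $m$ be the function $\ell_{B(0,b)}$ \emph{of the pattern $\Pac_n$}, extended by zero. Then $\|m\|\le Kb$.

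For $a_k\le t\le|x|$ the set $V(x,t)$ meets $A$. By Lemma \ref{lem:LA}(d) it contains a path in $\cD_n$ from $A$ to a boundary vertex. In $\Pac_n$ the cells of this path join $B(0,|x|)$ to the circle $|z|=R_n$. So $m(V(x,t))\ge b-|x|$ by part (c). Part (b), applied to $\Pac_\infty$, now gives $\|m\|_{V_j}\ge(b-|x|)/(2K)$ for $j\le k$. Hence
\[
k\,\frac{(b-|x|)^2}{4K^2}\le\|m\|^2\le K^2b^2,
\]
which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ICP}, \ref{thm:IIP} and \ref{thm:unif}]
After scaling, $\Pac_\infty$ is locally finite in $\C$ or in $\DD$. This completes Theorem \ref{thm:ICP}, and Theorem \ref{thm:IIP} follows by Proposition \ref{prop:poly}(a). Proposition \ref{prop:type} tells which case occurs, so $(U_1)\Rightarrow(U_2)$. Proposition \ref{prop:poly}(a) gives $(U_2)\Rightarrow(U_3)$. Propositions \ref{prop:poly}(b) and \ref{prop:type} give $(U_3)\Rightarrow(U_1)$.
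\end{proof}

\section{Rigidity of ICPs and IIP}\label{sec:rigid}

Let $\Pac$ and $\Pac^*$ be embedded ICPs of $(\cD,\Theta)$. Starred symbols refer to $\Pac^*$.

\subsection{A Schwarz lemma for ICPs}
Versions of the next lemma appear in \cite{He,Bu,GYZ}.

\begin{lem}\label{lem:schwarz}
Suppose that $A=\{v:D_v\subset\DD\}$ is finite, and that $D_v^*\subset\DD$ whenever $v$ is in $A$ or adjacent to $A$. Then $\rho(D_v^*)\le\rho(D_v)$ for all $v\in A$.
\end{lem}

\begin{proof}
Write $\rho^*_v=\rho(D^*_v)$. Put $\rho_v=\rho(D_v)$ on $A$ and $\rho_v=1$ off $A$. If $w\notin A$ is adjacent to $v\in A$, shrink $D_w$ towards a point of $\partial D_v\cap\partial D_w$ until it is a horodisk. This keeps the intersection angle and does not enlarge the arc $\partial D_v\cap D_w$. So Lemma \ref{lem:psi}(a) gives $\sum_{w\sim v}\psi_{vw}(\rho_v,\rho_w)\le\pi$ for $v\in A$.

Suppose that $\lambda=\max_A\rho^*/\rho$ exceeds $1$ and is attained at $v$. Then $\rho_w^*/\lambda\le\rho_w$ for all $w\sim v$, and Lemma \ref{lem:psi} gives the contradiction
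\[
\pi=\sum_{w\sim v}\psi_{vw}(\rho_v^*,\rho_w^*)
<\sum_{w\sim v}\psi_{vw}(\rho_v,\rho_w^*/\lambda)
\le\sum_{w\sim v}\psi_{vw}(\rho_v,\rho_w)\le\pi .\qedhere
\]
\end{proof}

\subsection{Rigidity in the hyperbolic case}
\begin{proof}[Proof of Theorem \ref{thm:hyp}]
This is He's argument \cite{He}. We use only that, in both patterns, the disks lie in $\DD$ and the points $z_f$ do not accumulate in $\DD$. For $t>1$, finitely many disks of $t\Pac$ lie in $\DD$, so Lemma \ref{lem:schwarz} applies to $t\Pac$ and $\Pac^*$. Letting $t\to1$ gives $\rho(D_v^*)\le\rho(D_v)$ for all $v$. By symmetry, equality holds.

Apply an automorphism of $\DD$ so that $D_o=D_o^*$ and $z_f=z_f^*$ for one face $f$ at $o$. By Lemma \ref{lem:psi}(a), the arcs $\partial D_o\cap D_w$ then agree in the two patterns. Such an arc and the angle $\Theta(ow)$ determine $D_w$. By induction along edges, the patterns coincide.
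\end{proof}

\subsection{Rigidity in the parabolic case}
We use two textbook facts. First, a recurrent graph with bounded positive conductances is a recurrent network, and on it every harmonic function that is bounded above is constant \cite[Chapter 2]{LP}. Second, a $Q$-quasiconformal map changes the modulus of a curve family by a factor of at most $Q$ \cite{Ah}. In a round annulus with ratio of radii $q$, the concentric circles have modulus $(\log q)/2\pi$, and the curves crossing the annulus have modulus $2\pi/\log q$.

\begin{proof}[Proof of Theorem \ref{thm:par}]
By Proposition \ref{prop:type}, $\cD$ is VEL-parabolic, hence recurrent, and $\Pac^*$ also has carrier $\C$. Translate so that $c_o=c_o^*=0$. Let $\Phi\colon\C\to\C$ be the homeomorphism that maps each $\triangle_{vw}$ affinely onto $\triangle_{vw}^*$. By Remark \ref{rem:uniform}, adjacent radii in either pattern differ by a factor of at most some $C\ge1$, and $\epsilon\le\theta\le\pi-\eta$. So $\Phi$ is $Q$-quasiconformal for some $Q$. Put $h(v)=\log(r_v^*/r_v)$.

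\emph{Step I: $h$ is bounded above.} Suppose that $\Phi(B(0,s))\subset B(0,s^*)$. If $D_v\subset B(0,s)$, then $c_v^*$ and all $z_f^*$ with $v<f$ lie in $B(0,s^*)$. Hence $r_v^*\le2s^*$, and $D_v^*$ and its neighbors lie in $B(0,(1+4C)s^*)$. So Lemma \ref{lem:schwarz} applies to $\Pac/s$ and $\Pac^*/(C's^*)$, where $C'=2+4C$. By \eqref{eq:rho}, $\rho(D_v/s)\sim r_v/s$ as $s\to\infty$, and likewise for $\Pac^*$. Since $s\to\infty$ forces $s^*\to\infty$, we get for each fixed $v$
\begin{equation}\label{eq:ratio}
r_v^*/r_v\le(C'+o(1))\,s^*/s\qquad(s\to\infty).
\end{equation}

Let $\mu(t)$ and $M(t)$ be the minimum and the maximum of $|\Phi|$ on $|z|=t$. Both increase to $\infty$, and $B(0,\mu(t))\subset\Phi(B(0,t))\subset B(0,M(t))$. Exchange the two patterns in \eqref{eq:ratio} and take $(s,s^*)=(\mu(t),t)$ and $v=o$. This gives a constant $\beta$ with $\mu(t)\le\beta t$ for large $t$.

If $t$ is large and $M(t)>2\beta t$, then the image of each circle $|z|=t'$, $t\le t'\le2t$, crosses the annulus $2\beta t<|z|<M(t)$. Therefore
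\[
\frac{\log2}{2\pi}\le\frac{2\pi Q}{\log\big(M(t)/(2\beta t)\big)} .
\]
Thus $M(t)=O(t)$. Taking $(s,s^*)=(t,M(t))$ in \eqref{eq:ratio}, we find that $r_v^*/r_v\le C'\limsup_{t\to\infty}M(t)/t<\infty$ for all $v$.

\emph{Step II: $h$ is harmonic.} For an edge $vw$ with angle $\Theta$, put $g(u)=\arg(1+e^{u+i\Theta})$, so that $\varphi_{vw}=g(\log(r_w/r_v))$. The derivative
\[
g'(u)=\frac{\sin\Theta}{2(\cosh u+\cos\Theta)}
\]
is even, positive and at most $\frac12\cot(\epsilon/2)$. Hence the numbers
\[
\omega_{vw}=\int_0^1g'\big(\log(r_w/r_v)+t(h(w)-h(v))\big)\,dt
\]
are symmetric, positive and bounded. By \eqref{eq:phi},
\[
\sum_{w\sim v}\omega_{vw}\big(h(w)-h(v)\big)=\sum_{w\sim v}(\varphi^*_{vw}-\varphi_{vw})=0 .
\]

It follows that $h$ is constant. Then $\Phi$ is an orientation-preserving similarity on each triangle, and hence on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
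Pass to patterns by Proposition \ref{prop:poly}(b). For HIIP the proof of Theorem \ref{thm:hyp} applies, and for PIIP Theorem \ref{thm:par} applies. In each case a M\"obius transformation matches the two vertex sets, and its extension to $\HH^3$ matches the polyhedra.
\end{proof}

\section{Appendix}

\subsection{Construction of the finite patterns}
For $Z\subset V$, let $E(Z)$ and $F(Z)$ be the sets of edges and faces with a vertex in $Z$. The next lemma is the usual reformulation of Rivin's conditions; compare \cite{BS,GYZ}.

\begin{lem}\label{lem:euler}
Under $(C_2)$, every finite nonempty $Z\subset V$ satisfies $\sum_{e\in E(Z)}\Theta(e)>\pi|Z|$.
\end{lem}

\begin{proof}
Both sides are additive over the components of $Z$, so let $Z$ be connected. The outer cycle of $F(Z)$ bounds no face and has no edge in $E(Z)$. Summing $(C_1)$ over $F(Z)$ therefore gives $2\pi|F(Z)|>2\theta(E(Z))+2\pi$. The edges dual to $E(Z)$ form a connected plane graph on $F(Z)$, with one bounded face around each vertex of $Z$. By Euler's formula, $|E(Z)|-|F(Z)|+1\ge|Z|$. The two inequalities give $\pi|E(Z)|-\theta(E(Z))>\pi|Z|$.
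\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
\emph{Step I: the radii.} Let $\mathcal S$ be the set of functions $\rho$ from the vertices of $\cD_n$ to $(0,1]$ that equal $1$ on the boundary and satisfy
\[
\Psi_v(\rho):=\sum_{w\sim v}\psi_{vw}(\rho_v,\rho_w)\le\pi\qquad\text{for all interior }v .
\]
It contains the constant $1$. Suppose that a sequence in $\mathcal S$ converges to a function with nonempty zero set $Z$. By the first line of \eqref{eq:psi}, $\psi_{vw}(\rho_v,\rho_w)\to\Theta(vw)$ if $v\in Z$ and $w\notin Z$, while $\psi_{vw}(\rho_v,\rho_w)+\psi_{vw}(\rho_w,\rho_v)\to\Theta(vw)$ if $v,w\in Z$. So $\sum_{v\in Z}\Psi_v\to\sum_{e\in E(Z)}\Theta(e)$, which exceeds $\pi|Z|$ by Lemma \ref{lem:euler}. This is impossible, and hence $\mathcal S$ is compact.

Choose $\rho\in\mathcal S$ minimizing $\sum_v\rho_v$. If $\Psi_v(\rho)<\pi$, then by Lemma \ref{lem:psi}(b) we could decrease $\rho_v$ slightly and stay in $\mathcal S$. Therefore $\Psi_v(\rho)=\pi$, and in particular $\rho_v<1$, at every interior vertex.

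\emph{Step II: the disks.} For each face of $\cD_n$ and each of its edges $vw$, take the hyperbolic triangle with angle $\theta(vw)$ between legs of lengths $2\operatorname{artanh}\rho_v$ and $2\operatorname{artanh}\rho_w$. Boundary vertices become ideal vertices. Glue the triangles of each face along their legs, and glue the two triangles of each interior edge as mirror images. Along each boundary edge $e$ attach a half-plane $H_e$.

By $(C_1)$, Step I and Lemma \ref{lem:psi}(a), all cone angles are $2\pi$. We obtain a simply connected hyperbolic surface. It is complete: a Cauchy sequence has a subsequence in one of the finitely many pieces, and the developing map is $1$-Lipschitz and takes that piece isometrically onto a closed set. By the Killing--Hopf theorem, a complete simply connected hyperbolic surface is isometric to $\DD$. Choose the isometry to preserve orientation and to send $o$ to $0$.

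Let $z_f$ be the common apex of the triangles of $f$. If $e$ is a boundary edge of $f$, let $z_e\in H_e$ be the mirror image of $z_f$ in $\partial H_e$. Consecutive points $z$ around a vertex $v$ are mirror images in a geodesic issuing from $v$. So they lie on the boundary of a disk $D_v$ with hyperbolic center $v$, or of a horodisk $D_v$ if $v$ is an ideal point $\zeta_v$. At a point of a circle, the Euclidean and the hyperbolic radius have the same direction. Hence the Euclidean triangles $\triangle_{vw}$ satisfy (i) of Definition \ref{def:ICP}.

\emph{Step III: disjointness.} For each boundary edge $e=vw$, follow $\partial D_v$ inside $H_e$ from $\zeta_v$ to $z_e$, and then follow $\partial D_w$ inside $H_e$ to $\zeta_w$. The two horocycles meet only once in $H_e$, so these arcs form a Jordan curve $J$. For a boundary vertex $v$ with boundary edges $e,e'$, let $S_v$ be the sector of $D_v$ over the arc from $z_e$ through $\zeta_v$ to $z_{e'}$. In the sum of the positively oriented boundaries of all triangles and sectors, the segments cancel and $J$ remains. So the number of pieces covering a generic point is the winding number of $J$ about it, which is at most $1$.
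\end{proof}

\subsection{Circle patterns and polyhedra}
For a set $X=\{z_f\}\subset\C$, let $\Vor(f)$ be the Voronoi cell of $z_f$, that is, the set of points for which $z_f$ is a nearest point of $X$. These cells are closed and convex, and the interior of one meets no other. The first step below is Delaunay's classical argument.

\begin{proof}[Proof of Proposition \ref{prop:poly}]
(a) Let $U=\C$ or $\DD$ be the carrier, and let $W_f$ be the union of the triangles with apex $z_f$. Join any $z_g$ to a generic point $x\in W_f$ by a segment. It lies in $U$ and crosses finitely many edges $c_vc_w$. When it passes from $W_{f'}$ to $W_{f''}$, it crosses the perpendicular bisector of $z_{f'}z_{f''}$, so $|x-z_{f''}|\le|x-z_{f'}|$. Hence $W_f\subset\Vor(f)$. Each point of $\partial W_f$ lies in another $W_g$, so the interior of $\Vor(f)$ misses $\partial W_f$. Therefore
\[
\Vor(f)=W_f=\operatorname{conv}\{c_v:v<f\}.
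\]
In particular, no point of $X$ is interior to $D_v$, and $z_f\in\partial D_v$ exactly when $v<f$.

The accumulation set of $X$ is the boundary $\partial U$ of $U$ in $\widehat\C$. For $U=\DD$ this holds because the cells $T_v$ cover $\DD$, each meets $X$, and their diameters tend to $0$ by Lemma \ref{lem:LA}(a). Let $P$ be the closed convex hull of $X$. Since $D_v$ misses $\partial U$, the plane over $\partial D_v$ supports $P$ along the ideal polygon $P_v$ with vertices $z_f$, $v<f$. Adjacent polygons meet at the angle $\Theta$.

It remains to exclude other faces. A supporting plane of $P$ bounds an open round disk $B\subset\widehat\C$ missing $X$, and it meets $P$ in the convex hull of $\overline X\cap\partial B$. If $\partial B$ misses $X$, this lies in the convex hull of $\partial U$. Suppose instead that $z_f\in\partial B$. Every Euclidean disk in $B$ tangent at $z_f$ has its center in the bounded set $\Vor(f)$. So $B$ is a Euclidean disk, and its center is a convex combination $x=\sum_{v<f}\lambda_vc_v$. Then
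\[
|z-x|^2-|z_f-x|^2=\sum_{v<f}\lambda_v\big(|z-c_v|^2-r_v^2\big),
\]
and each term on the right is nonnegative on $\overline X\cap\C$. So $\overline X\cap\partial B\subset\partial D_v$ whenever $\lambda_v>0$, and the plane meets $P$ inside $P_v$.

(b) Move the accumulation point to $\infty$, or move the accumulation circle to $\partial\DD$ with $X\subset\DD$. Put $U=\C$ or $\DD$ accordingly. Let $D_v\subset\widehat\C$ be the closed disk cut off by the plane of $P_v$ on the side away from $P$. Its interior misses $X$. For $w\sim v$, the circle $\partial D_w$ crosses $\partial D_v$ at two consecutive vertices of $P_v$, and $D_w$ covers the arc between them that contains no other vertex. So each point of $D_v$ is a vertex or is interior to one of the disks. Thus $D_v$ contains no accumulation point of $X$, and it is a Euclidean disk in $U$.

The arcs $\partial D_v\cap D_w$ tile $\partial D_v$ in cyclic order, so the triangles $\triangle_{vw}$ with a fixed $v$ have the same orientation. So do $\triangle_{vw}$ and $\triangle_{wv}$. After a reflection, if necessary, all are positively oriented. Those with apex $z_f$ do not overlap, by $(C_1)$. They lie in $\Vor(f)$, because their corners do. Hence we have an embedded ICP. For a PIIP the set $X$ is closed and discrete in $\C$, so the Voronoi cells, and with them the kites, are locally finite in $\C$.
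\end{proof}

\end{document}
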